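\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Equation of state independent constraints on ultralight axions from binary pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutron star can source a light axion which couples to gluons, and the axion charge then radiates when the star is in a binary. Existing binary constraints assign the star its largest possible charge and estimate the onset of sourcing by dimensional analysis. An exclusion, however, needs a lower bound on the charge. In this paper we derive such a bound in general relativity, with the full backreaction of the axion, for every causal equation of state whose chemical potential stays below $2.3$ GeV in the star. With the standard axion--nucleon coupling, the orbital decay of PSR J1738+0333 then excludes $10^{16}\,{\rm GeV}\le f_a\le1.6\times10^{17}$ GeV for $m_a\le10^{-19}$ eV. PSR J2222$-$0137 raises the upper end to $2.0\times10^{17}$ GeV for $m_a\le10^{-20}$ eV. This covers the decay constant favoured for fuzzy dark matter (FDM). We also show that no static star with surface redshift below $0.9$ can carry axion charge if $f_a>3.5\times10^{17}$ GeV. The published exclusions which extend to $10^{18}$ GeV therefore fail above this value, and our upper end is within a factor $1.75$ of the best that sourcing by static stars can give.
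\end{abstract}

\maketitle

\section{Introduction}

The neutron electric dipole moment limits the QCD vacuum angle to about $10^{-10}$. The Peccei--Quinn mechanism explains this by turning the angle into a field $\theta=a/f_a$, the axion \cite{pq}. For the ordinary QCD axion the product of the mass $m_a$ and the decay constant $f_a$ is fixed \cite{grilli}. A tuning or a discrete symmetry can make the axion much lighter at the same gluon coupling \cite{zn}. The case $m_a\sim10^{-22}$--$10^{-21}$ eV is of special interest, since such a field can be fuzzy dark matter (FDM) if $f_a\sim10^{17}$ GeV \cite{fdm,hui}.

Hook and Huang observed that dense matter destabilizes a light axion, so that a compact star can acquire a long range field \cite{hook}. Poddar, Mohanty and Jana used the dipole radiation of this field in four binary pulsars to obtain $f_a\lesssim\mathcal O(10^{11})$ GeV for $m_a<10^{-19}$ eV, and concluded that FDM has no gluon coupling \cite{pmj}. Their limit comes from the charge of a white dwarf (WD). By their own estimate a WD is charged only for $f_a\lesssim10^{15}$ GeV, so the excluded window ends two decades below the FDM value. Their double neutron star limits begin near $10^{17}$ GeV, but use the interior value $a=4\pi f_a$. The minimum in matter is at $a=\pi f_a$, and with this value those limits move above their sourcing threshold.

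Several other constraints have appeared since. Pulsar timing was studied further in \cite{sy,yin}. The WD mass--radius relation excludes $5.5\times10^9\,{\rm GeV}<f_a<1.1\times10^{16}$ GeV at small $m_a$ \cite{wd}. Neutron star (NS) cooling, crust physics and the pulsar death line reach much larger masses \cite{others}. From GW170817, Ref.~\cite{zhang} quotes the exclusion $1.6\times10^{16}\,{\rm GeV}<f_a<10^{18}$ GeV for $m_a\le10^{-11}$ eV. A recent analysis of five mergers lowers the lower edge to $4.8\times10^{15}$ GeV \cite{xie}. It samples $f_a\le5\times10^{16}$ GeV and extrapolates to $10^{18}$ GeV.

All these binary analyses use a saturated charge, such as $Q=4\pi^2f_aR$ for a star of radius $R$, and keep it up to a threshold found by dimensional analysis. We shall see that this charge is an upper bound. It cannot by itself exclude anything near the threshold, which is where FDM lies. Charged stars have been computed numerically for particular equations of state (EOS) \cite{heavy}. On that basis Ref.~\cite{wd} rescaled the GW170817 region by factors of order one. It also remarked that the pulsar bound of \cite{hook} disappears once gradient effects are included, and that this range of $f_a$ depends strongly on the EOS. The latest pulsar analysis still keeps the star fixed, and notes that a self-consistent treatment is required \cite{yin}.

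In this paper we give such a treatment without choosing an EOS. The axion and the logarithm of the gravitational redshift factor obey equations with the same differential operator, and causality limits the ratio of their sources. This yields a lower bound on the charge and two-sided bounds on the threshold. The mathematical tools are the classical comparison identities of Picone and Barta \cite{barta}. The instability is of the same type as spontaneous scalarization \cite{def}.

In section II we set up the equations of a charged star. In section III we bound the threshold and the charge. Section IV treats the radiation from an NS--WD binary, and section V applies the results to two pulsars. Section VI discusses FDM and section VII concludes. We set $\hbar=c=1$.

\section{The axion profile of a self-gravitating star}

We use the finite density potential of \cite{hook,pmj,zhang}, with unequal quark masses. Cold matter of baryon density $n$ has the energy density
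\begin{equation}
\rho(n,\theta)=\rho_0(n)-\sigma_Nn\,g(\theta),\qquad
g(\theta)=1-\sqrt{1-\beta\sin^2(\theta/2)},
\label{rho}
\end{equation}
where $\beta=4m_um_d/(m_u+m_d)^2$. We take $m_u/m_d=0.48$ \cite{grilli}, so that $\beta=0.87655$, and $\sigma_N=59$ MeV \cite{alarcon}. The linear dependence on $n$ is relaxed in section V. For $m_a\le10^{-19}$ eV we have $m_aR<10^{-8}$. We therefore drop the vacuum potential in and near the star, and keep $m_a$ only in the radiation formula.

The function $\rho_0(n)$ is the unknown EOS. Its chemical potential is $\mu_0=d\rho_0/dn$ and its pressure is $p=n\mu_0-\rho_0$. We assume $0\le dp/d\rho_0\le1$, which allows first order phase transitions. The pressure vanishes at $\mu_0=\mu_s=930$ MeV. The axion term in Eq.~(\ref{rho}) leaves $p$ unchanged and shifts the chemical potential to
\begin{equation}
\mu=\mu_s\,[x-\delta(\theta)],\qquad x=\frac{\mu_0}{\mu_s}\ge1,\qquad
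\delta(\theta)=\frac{\sigma_Ng(\theta)}{\mu_s}<0.0412 .
\end{equation}

Consider a static, spherical, asymptotically flat solution with $\theta\to0$ at infinity. We write the metric and define an operator $L$ by
\begin{equation}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad N=e^{-\phi},\qquad
L=-\frac1N\nabla\cdot(N\nabla\,\cdot\,),
\end{equation}
where $\nabla$ and the volume element $dV$ refer to $h_{ij}$. A massless scalar contributes $8\pi G\,\partial_\mu a\,\partial_\nu a$ to the Ricci tensor, and this has no time--time component when the field is static. The time--time Einstein equation is thus $\nabla^2N=4\pi G(\rho+3p)N$, or
\begin{equation}
L\phi=4\pi G(\rho+3p).
\label{phi}
\end{equation}
This equation is exact in the presence of the axion. Since $\rho+3p=n\mu+2p>0$ in matter, $\phi$ is positive and decreases outwards. We denote its central and surface values by $\phi_c$ and $\phi_s$. The surface redshift is $z_s=e^{\phi_s}-1$.

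The axion equation $f_a^2L\theta=\sigma_Nn\,g'(\theta)$ can be written as
\begin{equation}
L\theta=4\pi G\,b\,\mu_sn\,s(\theta)\,\theta,\qquad b=\frac{f_0^2}{f_a^2},
\label{theta}
\end{equation}
where
\begin{equation}
f_0=\Big(\frac{\beta\sigma_N}{16\pi G\mu_s}\Big)^{1/2}=4.061\times10^{17}\,{\rm GeV},\qquad
s(\theta)=\frac{\sin(\theta/2)}{\theta/2}\,\frac{\cos(\theta/2)}{\sqrt{1-\beta\sin^2(\theta/2)}} .
\label{f0}
\end{equation}
Each of the two factors in $s$ has modulus at most one, and each decreases on $[0,\pi]$.

Hydrostatic equilibrium, including the axion force, reads $dp=-(\rho+p)\,d\ln N+\sigma_Nn\,g'\,d\theta$. Using $dp=n\,d\mu_0$ and $\rho+p=n\mu$, we find that $N\mu$ is constant in the star. Hence
\begin{equation}
\phi=\phi_s+\ln\frac{x-\delta(\theta)}{1-\delta(\theta_s)},
\label{hydro}
\end{equation}
where $\theta_s$ is the surface value of the field.

Far from the star, $\phi=GM/r+\mathcal O(r^{-2})$ and $a=Q/4\pi r+\mathcal O(r^{-2})$. We measure the charge by $\alpha=Q/(\sqrt{4\pi G}M)$, so that the axion force between two stars is $\alpha_1\alpha_2$ times their gravitational force. The ratio $u=\theta/\phi$ then tends at infinity to
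\begin{equation}
u_\infty=\frac{\alpha}{\sqrt{4\pi G}\,f_a}.
\label{uinf}
\end{equation}
We multiply Eq.~(\ref{theta}) by $N\phi$ and Eq.~(\ref{phi}) by $N\theta$, and subtract. The result is
\begin{equation}
-\nabla\cdot(N\phi^2\nabla u)=4\pi G\,N(\rho+3p)\,\theta\,(Y-1),
\label{master}
\end{equation}
with
\begin{equation}
Y=b\,\phi\,w\,s(\theta),\qquad w=\frac{\mu_sn}{\rho+3p}.
\end{equation}
Outside the star the right hand side of Eq.~(\ref{master}) vanishes, so the flux of $N\phi^2\nabla u$ through a sphere is independent of the radius. This flux tends to zero at infinity. Therefore $u=u_\infty$ in the whole exterior, and $\nabla u=0$ at the surface. This is the known exterior solution of \cite{fjnw}, for which
\begin{equation}
\phi_s=-\tfrac12\ln(1-2GM/R)\,\big[1+\mathcal O(\alpha^2)\big].
\label{phis}
\end{equation}

Replacing $\theta$ by its distance from the nearest multiple of $2\pi$ changes neither $\rho$ nor $|\nabla\theta|$. The state of lowest mass can therefore be taken to have $0\le\theta\le\pi$. As in all earlier work, we assume that an old pulsar has settled into a stable state of this kind. By the maximum principle, either $\theta\equiv0$ or $\theta>0$ everywhere. Since $u_\infty=\theta_s/\phi_s$, we obtain
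\begin{equation}
Q\le\frac{4\pi^2f_aGM}{\phi_s}\simeq-\frac{8\pi^2f_aGM}{\ln(1-2GM/R)}<4\pi^2f_aR .
\end{equation}
The middle expression is the charge of \cite{pmj} with $4\pi f_a$ replaced by $\pi f_a$. The last one is the charge used in \cite{zhang,xie,yin}. Both are upper bounds.

\section{Bounds on the sourcing threshold and on the axion charge}

The EOS enters Eq.~(\ref{master}) through the product $\phi w$, which we now bound from both sides.

For the upper bound we use $\rho+3p\ge n\mu$ and Eq.~(\ref{hydro}), which give $w\le e^{\phi_s-\phi}/[1-\delta(\theta_s)]$. Since $\phi e^{-\phi}\le1/e$,
\begin{equation}
\phi w\le\frac{1+z_s}{e\,[1-\delta(\theta_s)]}.
\label{up}
\end{equation}

For the lower bound we use causality. We have $dp/d\rho_0=d\ln\mu_0/d\ln n\le1$, so $n/\mu_0$ does not decrease with $\mu_0$, as is used for example in \cite{kk}. Then
\begin{equation}
p=\int_{\mu_s}^{\mu_0}n(\mu')\,d\mu'\le\frac{n}{2\mu_0}(\mu_0^2-\mu_s^2).
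\end{equation}
Together with $\rho+3p\le\rho_0+3p=n\mu_0+2p$, this gives
\begin{equation}
w\ge w_0(x)\equiv\frac{x}{2x^2-1},\qquad 0<w_0\le1 .
\label{w0}
\end{equation}
We assume that $x\le5/2$ throughout the star, that is, $\mu_0\le2.325$ GeV. For comparison, the maximally compact EOS gives $2.09$ GeV as the largest value in a stable causal star \cite{lp}. On this interval
\begin{equation}
(1+4\ln x)\,w_0(x)\ge1 .
\label{elem}
\end{equation}
To see this, note that Eq.~(\ref{elem}) is equivalent to $H(x)\equiv1+4\ln x-2x+1/x\ge0$. The derivative $H'=-(2x^2-4x+1)/x^2$ changes sign only once for $x\ge1$, from positive to negative. Since $H(1)=0$ and $H(5/2)=0.065$, the inequality follows.

Now define
\begin{equation}
\Phi=\min(\phi_s,\,1/4).
\end{equation}
From Eq.~(\ref{hydro}) and $x\ge1$,
\begin{equation}
\phi\ge\phi_s+\ln x+\ln(1-\delta)\ge\Phi\,(1+4\ln x)+\ln(1-\delta).
\end{equation}
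We multiply by $w_0$ and use Eqs.~(\ref{w0}) and (\ref{elem}). At every point of the star,
\begin{equation}
\phi w\ge\Phi+\ln[1-\delta(\theta)] .
\label{low}
\end{equation}

We first apply these bounds to the uncharged star, $\theta\equiv0$. A small axion perturbation $\eta$ then decouples from the fluid and the metric. It obeys $N^{-2}\partial_t^2\eta=-(L-4\pi Gb\mu_sn)\eta$. A growing mode exists if and only if
\begin{equation}
E[\eta]=\int N\big(|\nabla\eta|^2-4\pi Gb\mu_sn\,\eta^2\big)\,dV
\end{equation}
is negative for some compactly supported $\eta$. Since $E$ decreases with $b$, the star is unstable precisely when $f_a$ lies below a critical value $f_c$. We put $\eta=\phi v$, integrate by parts and use Eq.~(\ref{phi}), which gives
\begin{equation}
E=\int N\phi^2|\nabla v|^2\,dV+4\pi G\int_{\rm star}N(\rho+3p)\,\phi\,v^2\,(1-b\,\phi w)\,dV .
\label{E}
\end{equation}
If $b\phi w\le1$ throughout the star, then $E\ge0$. A nonzero $m_a$ only increases $E$, so this conclusion holds for every axion mass.

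Suppose instead that $b\phi w>1$ throughout the star. Take $v=1$ for $r<\Lambda$, falling linearly to zero at $r=2\Lambda$. The first term of Eq.~(\ref{E}) is $\mathcal O(G^2M^2/\Lambda)$, while the second is negative and independent of $\Lambda$. Hence $E<0$ for large $\Lambda$. Equations (\ref{up}) and (\ref{low}) with $\delta=0$ now give
\begin{equation}
f_0\sqrt{\Phi}\ \le\ f_c\ \le\ f_0\sqrt{\frac{1+z_s}{e}} .
\label{fc}
\end{equation}
For a star with $\phi_s=1/4$, the threshold lies between $2.03\times10^{17}$ GeV and $2.80\times10^{17}$ GeV.

The lower bound is nearly optimal. For the EOS with $dp/d\rho_0=1$ everywhere, Eq.~(\ref{w0}) is an equality. At $\phi_s=1/4$ we then have $\phi w=(1/4+\ln x)w_0(x)<0.282$, and so $f_c$ exceeds the lower bound by less than $7\%$.

The upper bound has a nonlinear counterpart. We multiply Eq.~(\ref{master}) by $u$ and integrate over the star:
\begin{equation}
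\int_{\rm star}N\phi^2|\nabla u|^2\,dV=4\pi G\int_{\rm star}N(\rho+3p)\,\frac{\theta^2}{\phi}\,(Y-1)\,dV .
\end{equation}
If $Y<1$ everywhere, this forces $\theta\equiv0$. No assumption on the sign or the size of $\theta$ is needed here. Using $s\le1$ and Eq.~(\ref{up}), we conclude that
\begin{equation}
\theta\equiv0\qquad{\rm whenever}\qquad f_a>f_0\sqrt{\frac{1+z_s}{0.958\,e}} .
\label{nohair}
\end{equation}
For $z_s\le0.9$ the right hand side is below $3.5\times10^{17}$ GeV. Stable causal stars in general relativity have $z_s\lesssim0.85$ \cite{hlz}.

We now turn to the charge. Define
\begin{equation}
B(\theta)=b\,s(\theta)\,\big\{\Phi+\ln[1-\delta(\theta)]\big\},
\end{equation}
and suppose that $B(\theta_*)>1$ for some $\theta_*\in(0,\pi)$. Then $b\Phi>1$, so by Eq.~(\ref{fc}) the uncharged star is unstable and the actual star has $\theta>0$. On $[0,\theta_*]$ the factors of $B$ are positive and decreasing. By Eq.~(\ref{low}), $Y\ge B(\theta_*)>1$ at every point of the star where $\theta\le\theta_*$.

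Take any number $k>u_\infty$. We multiply Eq.~(\ref{master}) by $\max(k-u,0)$ and integrate over the star. There is no surface term, because $\nabla u=0$ there. We obtain
\begin{equation}
-\int_{u<k}N\phi^2|\nabla u|^2\,dV=4\pi G\int_{u<k}N(\rho+3p)\,\theta\,(Y-1)(k-u)\,dV .
\end{equation}
The region of integration has positive volume, since $u=u_\infty<k$ at the surface. The left hand side is not positive, so this region contains a point with $Y\le1$. At that point $\theta>\theta_*$, and therefore $k>u=\theta/\phi>\theta_*/\phi_c$. Letting $k\to u_\infty$ and using Eq.~(\ref{uinf}), we arrive at
\begin{equation}
\boxed{\ |\alpha|\ \ge\ \sqrt{4\pi G}\,f_a\,\frac{\theta_*}{\phi_c}\qquad{\rm whenever}\quad B(\theta_*)>1.\ }
\label{charge}
\end{equation}
The central potential is bounded by Eq.~(\ref{hydro}),
\begin{equation}
\phi_c\le\phi_s+\ln(5/2)+0.043 .
\label{phic}
\end{equation}
The quantities $\phi_s$ and $\phi_c$ belong to the actual, charged star. Equation (\ref{charge}) therefore includes the gradient energy of the axion, its gravitational field and its force on the matter.

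\section{Scalar radiation from a pulsar--white dwarf binary}

A circular binary with separation $D$, reduced mass $m_r$ and angular frequency $\omega=2\pi/P_b$ emits axion dipole radiation with the power \cite{huang}
\begin{equation}
\mathcal P=\frac G3(\alpha_p-\alpha_c)^2m_r^2D^2\omega^4\Big(1-\frac{m_a^2}{\omega^2}\Big)^{3/2},\qquad m_a<\omega .
\end{equation}
The subscripts $p$ and $c$ on charges and masses denote the pulsar and its companion. Energy balance and Kepler's law give
\begin{equation}
\dot P_b^{\rm dip}=-\frac{4\pi^2Gm_r}{P_b}\,(\alpha_p-\alpha_c)^2\Big(1-\frac{m_a^2}{\omega^2}\Big)^{3/2}.
\label{pdot}
\end{equation}
Higher axion multipoles only add to the loss, so it is conservative to omit them.

We must rule out a cancellation between $\alpha_p$ and $\alpha_c$. For an uncharged WD of any composition and temperature, $\rho\ge\mu_sn$ and so $w\le1$. By Eq.~(\ref{E}) the WD is stable against sourcing if $b\phi_c^{\rm WD}<1$. This holds with a wide margin in both systems below. The WD then has no charge of its own, and keeps its ordinary structure.

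The WD does acquire a small induced charge in the field of the pulsar, $\theta_{\rm ext}\le u_\infty GM_p/D$. We iterate the linearized Eq.~(\ref{theta}) and compare each step with Eq.~(\ref{phi}). This shows that the field inside the WD is at most $\theta_{\rm ext}/(1-b\phi_c^{\rm WD})$. Integrating the source then gives
\begin{equation}
\Big|\frac{\alpha_c}{\alpha_p}\Big|\le\frac{b}{1-b\phi_c^{\rm WD}}\,\frac{GM_p}{D}.
\label{ind}
\end{equation}
This is below $3\times10^{-3}$ in our applications.

There is no inverse square fifth force. The only new interaction energy is $-\frac12\kappa M_c\theta_{\rm ext}^2$, where $\kappa=\beta\sigma_N/4\mu_s=0.014$. It is less than $10^{-5}$ of the Newtonian energy, so Kepler's law is unchanged. It alters the periastron advance by a fraction smaller than $\kappa u_\infty^2$.

\section{Constraints on the axion parameters from two binary pulsars}

We displace each measured quantity by three standard deviations in the direction that weakens the result. For the pulsar radius we adopt $10\,{\rm km}\le R\le13.5$ km, which contains the ranges inferred from X-ray, gravitational wave and nuclear data \cite{nicer}. The timing limits below give $\alpha_p^2<10^{-4}$, so the correction in Eq.~(\ref{phis}) is negligible. Both pulsars are lighter than $1.9M_\odot$. Hence $\phi_s<0.42$, and Eq.~(\ref{phic}) gives $\phi_c<1.4$.

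As in earlier work we neglect the spin of the pulsar. The ratio of centrifugal to gravitational acceleration is below $2\times10^{-2}$ for the first pulsar and about $4\times10^{-4}$ for the second.

\subsection{PSR J1738+0333}

This system has $P_b=8.515$ h, or $\omega=1.349\times10^{-19}$ eV. The masses $M_c=0.181^{+0.007}_{-0.005}M_\odot$ and $M_p=1.46^{+0.06}_{-0.05}M_\odot$ come from optical observations and do not rely on the orbital decay. The decay in excess of general relativity is $2.0^{+3.7}_{-3.6}\times10^{-15}\,{\rm s\,s^{-1}}$ \cite{freire}.

We therefore require $|\dot P_b^{\rm dip}|<8.8\times10^{-15}$, with $m_r\ge0.146M_\odot$. Equation (\ref{pdot}) gives
\begin{equation}
|\alpha_p|<3.1\times10^{-3}\quad(m_a\ll\omega),\qquad
|\alpha_p|<5.7\times10^{-3}\quad(m_a\le10^{-19}\,{\rm eV}).
\label{a1738}
\end{equation}

Even a cold helium WD of this mass, a polytrope of index $3/2$ with radius $0.02R_\odot$, has only $\phi_c^{\rm WD}=2.35\,GM_c/R_c\simeq5\times10^{-5}$. We take $\phi_c^{\rm WD}<10^{-4}$. For $f_a\ge10^{16}$ GeV we have $b<1650$, so $b\phi_c^{\rm WD}<0.17$. In Eq.~(\ref{ind}), $GM_p/D\simeq1.3\times10^{-6}$.

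For the pulsar, $M_p\ge1.31M_\odot$ and $R\le13.5$ km imply $\Phi\ge1/6$. To exclude an interval of $f_a$, it is enough to check $B(\theta_*)>1$ at its upper end and to evaluate Eq.~(\ref{charge}) at its lower end. The first two rows of Table~\ref{tab} do this. In both rows the smallest possible charge exceeds the limit in Eq.~(\ref{a1738}). We thus exclude
\begin{equation}
10^{16}\,{\rm GeV}\le f_a\le1.6\times10^{17}\,{\rm GeV}\qquad{\rm for}\quad m_a\le10^{-19}\,{\rm eV}.
\label{res1}
\end{equation}

\subsection{PSR J2222$-$0137}

Here $P_b=2.446$ d, or $\omega=1.957\times10^{-20}$ eV. The masses are $M_p=1.831(10)M_\odot$ and $M_c=1.319(4)M_\odot$, and the intrinsic decay is $-0.0143(76)\times10^{-12}\,{\rm s\,s^{-1}}$ \cite{guo}. We allow the axion to account for all of it. With $|\dot P_b^{\rm dip}|<3.71\times10^{-14}$ and $m_r\ge0.76M_\odot$, we find
\begin{equation}
|\alpha_p|<7.3\times10^{-3}\quad(m_a\ll\omega),\qquad
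|\alpha_p|<9.2\times10^{-3}\quad(m_a\le10^{-20}\,{\rm eV}).
\label{a2222}
\end{equation}

We need this system only for $f_a\ge1.6\times10^{17}$ GeV, where $b<6.5$. A WD has $\phi_c^{\rm WD}<10^{-2}$, so the companion is uncharged. The masses are obtained from the Shapiro delay and the periastron advance. The delay is caused by the uncharged companion and is not modified. Equation (\ref{a2222}) implies $u_\infty<0.2$, so the advance changes by less than $10^{-3}$. We may therefore use the published masses.

Now $M_p\ge1.80M_\odot$ and $R\le13.5$ km give $\Phi=1/4$. The third row of Table~\ref{tab} contradicts Eq.~(\ref{a2222}). Together with Eq.~(\ref{res1}), this excludes
\begin{equation}
10^{16}\,{\rm GeV}\le f_a\le2.0\times10^{17}\,{\rm GeV}\qquad{\rm for}\quad m_a\le10^{-20}\,{\rm eV}.
\label{res2}
\end{equation}
PSR J0348+0432 would probe somewhat larger $m_a$. We do not use it, because its revised mass is inferred from the orbital decay itself \cite{saffer}.

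\begin{table}[h]
\caption{\label{tab} Smallest possible pulsar charge $\alpha_{\min}$, from Eq.~(\ref{charge}) with $\phi_c=1.4$, and largest charge $\alpha_{\max}$ allowed by timing. $B$ is evaluated at the upper end of each interval and $\alpha_{\min}$ at the lower end, with $\sqrt{4\pi G}=2.9035\times10^{-19}\,{\rm GeV}^{-1}$.}
\begin{tabular}{ccccccccc}
\hline
$f_a/10^{16}$ GeV & Pulsar & $\Phi$ & $\theta_*$ & $s(\theta_*)$ & $\delta(\theta_*)$ & $B(\theta_*)$ & $10^3\alpha_{\min}$ & $10^3\alpha_{\max}$\\
\hline
1--5 & J1738+0333 & 1/6 & 3.0 & 0.13157 & 0.04076 & 1.085 & 6.2 & 5.7\\
5--16 & J1738+0333 & 1/6 & 0.7 & 0.97175 & 0.00336 & 1.022 & 7.2 & 5.7\\
16--20 & J2222$-$0137 & 1/4 & 0.5 & 0.98566 & 0.00173 & 1.009 & 16 & 9.2\\
\hline
\end{tabular}
\end{table}

\subsection{Dependence on the coupling in the core}

The linear term $\sigma_Nn$ in Eq.~(\ref{rho}) is not under theoretical control far above the nuclear density $n_0$. Let us replace it by any nondecreasing concave function $S(n)$ which equals $\sigma_Nn$ at low density and satisfies $S\ge\sigma_Nn/4$ in the star. This allows, for example, a coupling that stops growing at $2n_0$ in a star of central density $8n_0$.

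The chemical potential is now $\mu=\mu_0-S'g$, which lies between $\mu_0-\sigma_Ng$ and $\mu_0$. Our bounds on $\phi$ are therefore unchanged. Writing $p_0=n\mu_0-\rho_0$, we have $p=p_0+(S-nS')g\ge0$. Using $\rho_0\ge\mu_sn$, we also have
\begin{equation}
\rho+3p=\rho_0+3p_0+(2S-3nS')g\le(1+2\delta)(\rho_0+3p_0).
\end{equation}
The function $Y$ acquires the factor $S/\sigma_Nn$, which lies between $1/4$ and $1$. Thus Eq.~(\ref{nohair}) still holds, and Eq.~(\ref{charge}) holds with $B$ replaced by $B/[4(1+2\delta)]$.

In each row of Table~\ref{tab}, $B>1+2\delta$. The rows therefore remain valid when the values of $f_a$ and $\alpha_{\min}$ are halved. Starting from $f_a=10^{16}$ GeV, the smallest charges in the three rows are $6.2$, $3.6$ and $8.2$ in units of $10^{-3}$. For $m_a\le10^{-21}$ eV the corresponding timing limits are $3.1$, $3.1$ and $7.3$. Even with this weakened coupling, the interval $10^{16}\,{\rm GeV}\le f_a\le1.0\times10^{17}$ GeV is excluded for FDM masses.

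\section{Implication for fuzzy dark matter}

An axion with initial misalignment angle $\theta_0$ has the observed dark matter abundance if \cite{hui}
\begin{equation}
\theta_0f_a\simeq10^{17}\,{\rm GeV}\,\Big(\frac{m_a}{10^{-22}\,{\rm eV}}\Big)^{-1/4}.
\end{equation}
Since $\theta_0\le\pi$, the FDM mass range requires $f_a>10^{16}$ GeV. Almost all of this range lies above the reach of white dwarfs. Equation (\ref{res2}) excludes a gluon coupling for every $\theta_0\gtrsim0.5$ at $m_a=10^{-22}$ eV, and for every $\theta_0\gtrsim0.3$ at $m_a=10^{-21}$ eV. The Galactic dark matter field has $|\theta|<10^{-5}$ here, so it does not affect our boundary condition.

The conclusion of \cite{pmj} is thus established for a misalignment angle of order one. For much smaller angles $f_a$ exceeds the bound in Eq.~(\ref{nohair}), and stars are not sourced at all.

If the axion makes up the local dark matter, searches for an oscillating neutron electric dipole moment reach larger $f_a$ than we do \cite{abel}. Equations (\ref{res1}) and (\ref{res2}) hold whatever the axion abundance.

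\section{Conclusions and discussions}

We have derived a lower bound on the axion charge of a neutron star, Eq.~(\ref{charge}), and two-sided bounds on the sourcing threshold, Eq.~(\ref{fc}). They hold in general relativity with full backreaction. The inputs are the nucleon coupling, causality, a ceiling on the chemical potential, and the assumption that the pulsar has relaxed to a stable nodeless state.

With published masses, radii and timing data, these bounds exclude decay constants up to $2.0\times10^{17}$ GeV. This is $200$ times the upper end of the white dwarf window of \cite{pmj}, and $18$ times that of the white dwarf structure bound \cite{wd}. It is four times the largest value sampled in \cite{xie}. Joined to \cite{wd}, it excludes the whole interval $5.5\times10^9\,{\rm GeV}<f_a\le2.0\times10^{17}$ GeV for $m_a\le10^{-20}$ eV. The upper end scales approximately as $\sqrt{\sigma_N}$.

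Our interval lies inside the band drawn in \cite{zhang,xie}, and those analyses cover much larger axion masses than ours. The advance concerns large $f_a$, where that band rests on an upper bound for the charge and a dimensional estimate of the threshold. For ultralight axions we have shown that the exclusion is valid up to $2.0\times10^{17}$ GeV for every EOS in the stated class.

We have also shown that the band is not valid above $3.5\times10^{17}$ GeV. For the stars of GW170817, with $M\le1.6M_\odot$ and $R\ge10$ km, Eq.~(\ref{nohair}) already forbids a charge above $3.0\times10^{17}$ GeV. The range from there to $10^{18}$ GeV should be regarded as unconstrained by that event.

Only the interval between $2.0\times10^{17}$ GeV and $3.5\times10^{17}$ GeV remains undecided for sourcing by static stars. Narrowing it requires heavier pulsars or more knowledge of dense matter. Larger decay constants require a different mechanism.

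\end{document}
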